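# The exact speed of convergence in the local limit theorem for the Euclidean algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total cost of Euclid's algorithm, for an additive cost $c$ on the digits and a uniformly chosen input $1\le p\le q\le N$. Baladi and Hachemi, and later Vallée, obtained a speed of convergence in the nonlattice local limit theorem under diophantine and moment assumptions. We bound the error from above and from below for every cost of finite variance. This gives necessary and sufficient conditions for each speed $(\log N)^{-\varepsilon}$, $0<\varepsilon\le 1/2$, both for intervals and for $C^r$ observables. For generic costs with a third moment, the optimal speed $(\log N)^{-1/2}$ holds for intervals. We also show that convergence can be arbitrarily slow, and we obtain Edgeworth expansions under a sharp diophantine condition.

## 1. Introduction and statement of results

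On coprime integers $1\le p\le q$, Euclid's algorithm computes the digits $m_1,\dots,m_P$ of the continued fraction

$$\frac pq=h_{m_1}\circ\cdots\circ h_{m_P}(0),\qquad h_m(x)=\frac1{m+x},$$

where $m_P\ge2$ unless $p=q=1$. The $h_m$ are the inverse branches of the Gauss map on $I=[0,1]$. A *cost* is a function $c:\mathbb Z_+^*\to\mathbb R$ which is not identically zero, and the *total cost* is $C(p,q)=\sum_j c(m_j)$. Let $\mathbb P_N$ be the uniform probability on the set $\Omega_N$ of such pairs with $q\le N$, and let $\mathbb E_N$ be its expectation. Throughout, $N\ge3$ and

$$n=\log N .$$

Let $\nu$ be the Gauss measure, with density $f_1(x)=((1+x)\log2)^{-1}$, and put $\nu_m=\nu(h_m(I))\asymp m^{-2}$. For a sequence $a$, write $\|a\|_k=(\sum_m\nu_m|a_m|^k)^{1/k}$, and let $L^k$ be the corresponding space. Set

$$\ell=-\int\log y\,d\nu(y)=\frac{\pi^2}{12\log 2},\qquad \mu=\frac1\ell\sum_m\nu_mc(m).$$

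For costs of moderate growth, such as $c(m)=O(\log m)$, Baladi and Vallée [2] proved that $C$ is asymptotically Gaussian, with mean $\mu n$ and variance $\delta^2n$ for some $\delta>0$. (Lemma 3.2 defines $\delta$ for every $c\in L^2$.) The local limit theorem concerns

$$\Delta_N(\psi)=\sup_{x\in\mathbb R}\left|\sqrt n\;\mathbb E_N\,\psi\big(C-\mathbf Q(x,N)\big)-\frac{e^{-x^2/2}}{\delta\sqrt{2\pi}}\int\psi\right|,\qquad \mathbf Q(x,N)=\mu n+\delta x\sqrt n ,$$

where $\psi$ is the indicator $\chi_J$ of an interval, or a smooth compactly supported function.

We recall what is known. Lattice costs were treated in [2]. A cost is *nonlattice* if its values lie in no arithmetic progression, and for nonlattice costs of moderate growth Hachemi [8] showed that $\Delta_N(\chi_J)\to0$.

Baladi and Hachemi [1, Theorem 1.9] obtained the first speed in this case. They assume $\sum_m|c(m)|^3m^{-2+\epsilon}<\infty$ for some $\epsilon>0$, together with a diophantine condition of exponent $\eta$ which mixes the cost with the multipliers of periodic orbits. For some $\alpha>6\eta$, they get the speed $n^{-\varepsilon}$ for intervals when $\varepsilon<1/(2\alpha)$, and the speed $n^{-1/2}$ for $C^r$ observables when $r>\alpha+1$.

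Vallée [14] replaced this condition by one on $c$ alone: a certain ratio $x$ of two integer combinations of values of $c$ should satisfy $\operatorname{dist}(qx,\mathbb Z)\ge Mq^{-\eta}$. Her argument builds on [1], and her exponents are governed by $6\eta$ (see [6, Theorem D]). To our knowledge this is the best previous result. The paper [1] gives no lower bounds, and it leaves arbitrarily slow convergence and Edgeworth expansions as expectations.

Our aim is to find the true size of $\Delta_N$. It is described by two quantities. The first one measures the arithmetic of the cost:

$$D(\tau)=\|e^{i\tau c}-1\|_2,\qquad R_r(n)=\sup_{\tau\ge1}\ \tau^{-r}e^{-nD(\tau)^2}.$$

The second one measures its tail. With $X_m=c(m)-\mu\log m$, put

$$\Lambda(n)=\sum_m\nu_m\min\Big(X_m^2,\frac{X_m^4}{n}\Big)+\frac1{\sqrt n}\Big|\sum_{X_m^2\le n}\nu_mX_m^3\Big| .$$

Since $\Lambda(n)\le2\sum\nu_mX_m^2\min(1,|X_m|/\sqrt n)$, we have $\Lambda(n)\to0$ if $c\in L^2$, and $\Lambda(n)=O(n^{-1/2})$ if $c\in L^3$.

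Fix a compact interval $J_0\supset[-1,1]$. We consider two kinds of classes $\mathcal F$ of observables:

- the indicators of subintervals of $J_0$, in which case we put $r=1$;
- for a real $r>0$, the real functions supported in $J_0$ with $C^r$ norm at most one (Hölder norm if $r\notin\mathbb Z$).

**Theorem 1.1.** *For every cost $c\in L^2$ and each such class $\mathcal F$, there is $K\ge1$ so that for all $N$*

$$\frac1K\Big(\frac1{\sqrt n}+\Lambda(n)+R_r(Kn)\Big)\le\sup_{\psi\in\mathcal F}\Delta_N(\psi)\le K\Big(\frac1{\sqrt n}+\Lambda(n)+R_r(n/K)\Big).$$

There is no diophantine hypothesis, and the hypothesis $c\in L^2$ is necessary for a local limit theorem at this scale (Remark 3.3). In particular, the error tends to zero if and only if the values of $c$ lie in no subgroup $L\mathbb Z$. The two bounds differ by a constant factor in the argument of $R_r$. We do not remove this difference, but it has no effect on polynomial speeds.

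**Definition.** For $\eta>0$, the cost satisfies $(D_\eta)$ if $\inf_{\tau\ge1}\tau^\eta D(\tau)>0$. For $\varepsilon\in(0,1/2]$, it satisfies $(M_\varepsilon)$ if, as $y\to\infty$,

$$\sum_{|c(m)|>y}m^{-2}=O(y^{-2-2\varepsilon}),\qquad\text{and also, when }\varepsilon=\tfrac12,\qquad\sum_{|X_m|\le y}\nu_mX_m^3=O(1).$$

Every $c\in L^3$ satisfies all the conditions $(M_\varepsilon)$.

**Corollary 1.2.** *Let $c\in L^2$, $\varepsilon\in(0,1/2]$ and $r>0$.*

(a) *$\Delta_N(\chi_J)=O(n^{-\varepsilon})$ for every compact interval $J$ if and only if $(M_\varepsilon)$ and $(D_{1/(2\varepsilon)})$ hold.*

(b) *$\Delta_N(\psi)=O(n^{-\varepsilon})$ for every compactly supported $\psi\in C^r$ if and only if $(M_\varepsilon)$ and $(D_{r/(2\varepsilon)})$ hold.*

**Remark 1.3.** The following statements are checked in the Appendix. In the first three, $c\in L^3$.

1. Under the hypothesis of [1], the speed $n^{-\varepsilon}$ holds for intervals for all $\varepsilon<1/(2\eta)$, and $n^{-1/2}$ holds for $C^r$ observables for all $r>\eta$. Under the hypothesis of [14], one may take $\varepsilon=1/(2\eta)$ and $r=\eta$, and these values cannot be improved in general.
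2. For Lebesgue almost every $(c(1),c(2),c(3))$, whatever the other values, the speed $n^{-1/2}$ holds for intervals.
3. If $c$ takes exactly two nonzero values, the speed $n^{-1/2}$ holds for all intervals if and only if their ratio is badly approximable.
4. For $c(m)=\log m$, and for $c(m)=m^a$ with $0<a<1/3$, the error in Theorem 1.1 has exact order $n^{-1/2}$. For $c(m)=m^a$ it has exact order $n^{-1/2}\log n$ if $a=1/3$, and $n^{1-1/(2a)}$ if $1/3<a<1/2$.

The last two results confirm the expectations stated in [1], after Theorem 1.9 and in Remark 1.11 there.

**Corollary 1.4.** *Let $\psi$ be real, bounded, measurable, compactly supported and not almost everywhere zero. For every positive sequence $\epsilon_N\to0$, there is a nonlattice cost taking three values with $\limsup\Delta_N(\psi)/\epsilon_N=\infty$.*

**Theorem 1.5.** *Let $k\ge1$ be an integer and $c\in L^{k+2}$. There are real polynomials $P_0=1,P_1,\dots,P_{k-1}$ so that, setting*

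$$g_N(x)=\frac{e^{-x^2/2}}{\delta\sqrt{2\pi}}\sum_{j<k}\frac{P_j(x)}{n^{j/2}},$$

$$\Delta_N^{(k)}(\psi)=\sup_x\left|\sqrt n\,\mathbb E_N\psi(C-\mathbf Q(x,N))-\int\psi(y)\,g_N\Big(x+\frac y{\delta\sqrt n}\Big)dy\right|,$$

*we have $\sup_{\psi\in\mathcal F}\Delta^{(k)}_N(\psi)=O(n^{-k/2})$ if and only if $(D_{r/k})$ holds.*

The paper is organised as follows. Section 2 studies the transfer operators, and Section 3 deduces bounds on $\mathbb E_N(e^{i\tau C})$. Theorem 1.1 is proved in Section 4, and the other results in Section 5. We treat only the standard algorithm, and not the centered and odd variants also covered in [1].

The main new point is to regard $(e^{i\tau c(m)})_m$ as an element of the compact group of all unimodular sequences. A large frequency $\tau$ is then troublesome only when this element is close to the identity, where perturbation theory applies. This replaces the Dolgopyat–Melbourne estimates of [1] and yields upper and lower bounds at once.

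Several ingredients come from elsewhere. The use of Dirichlet series, transfer operators and Perron's formula is that of [2], and Bettin and Drappeau [3] extended it to heavy-tailed costs for small $\tau$. Bounds on characteristic functions by sums of squares like $D(\tau)^2$ appear for Markov chains in [7]. The level set argument in Lemma 4.2 follows ideas of Halász [9] and Rudelson–Vershynin [12]. For independent variables, $\Lambda$ is the classical quantity governing the speed in the central limit theorem (see Hall [10]), and conditions like $(M_\varepsilon)$ are due to Ibragimov [11]. In that setting, diophantine conditions were related to speeds by Breuillard [5], and by Bobkov [4], who proved equivalences up to logarithmic factors.

## 2. Estimates for $\mathbf H_{z,\omega}$, uniformly in the weights

In this section all constants are absolute. Let $\mathbb G$ be the group of sequences $\omega=(\omega_m)$ with $|\omega_m|=1$, and put $d(\omega)=\|\omega-1\|_2$. On $\mathbb G$ the $L^2$ topology is the product topology, so $\mathbb G$ is compact. For $a\in L^2$ and $\Re z\ge-1/4$, define an operator on $C^1(I)$ by

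$$\mathbf H_{z,a}u(x)=\sum_ma_m(m+x)^{-2-z}u(h_mx).$$

For $a=e^{i\tau c}$, this is the operator $\mathbf H_{s,i\tau}$ of [1, 2] with $s=1+z/2$. Differentiating term by term and using the Cauchy–Schwarz inequality, we get

$$\|\partial_z^j\mathbf H_{z,a}\|\le K_j(1+|z|)\sum_m\nu_m|a_m|m^{-\Re z}(1+\log m)^j\le K_j'(1+|z|)\|a\|_2.\tag{1}$$

In particular, $\mathbf H_{z,a}$ is holomorphic on $\{\Re z>-1/4\}\times L^2$. We use three known facts.

**(H1)** The operator $\mathbf H_{0,1}$ preserves the Lebesgue integral, and $1$ is a simple isolated eigenvalue, with eigenfunction $f_1$.

**(H2)** For $\omega\in\mathbb G$, the spectral radius of $\mathbf H_{z,\omega}$ is less than $1$ if $\Re z>0$. Its essential spectral radius is less than $1$ if $\Re z=0$.

**(H3)** For a bounded positive cost $c_0$, there are $\gamma_0,t_0,M>0$ so that, for all $\tau\in\mathbb R$, $|\Re z|\le\gamma_0$ and $|\Im z|\ge t_0$, the operator $\mathrm{Id}-\mathbf H_{z,e^{i\tau c_0}}$ is invertible. Its inverse has norm at most $M|\Im z|^{1/6}$ for the norm $\sup|u|+\sup|u'|/|\Im z|$.

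Facts (H1) and (H2) follow from [2, Proposition 0], applied to the bounded cost $\arg\omega_m\in(0,2\pi]$. Fact (H3) is the Dolgopyat-type estimate [2, Theorem 2], with the threshold $t_0$ as corrected in [1, footnote 7].

We first describe the resolvent near $(z,\omega)=(0,1)$ in $\mathbb C\times L^2$. Put $\Pi u=f_1\int_Iu$. By (H1), the operator $\mathbf B=\mathrm{Id}-\mathbf H_{z,\omega}+\Pi$ is invertible near $(0,1)$. Define the holomorphic function

$$G(z,\omega)=\int_I\mathbf B^{-1}f_1\,dx-1.$$

Applying $\mathbf B-\Pi$ to the right-hand side below shows that, when $G\neq0$,

$$(\mathrm{Id}-\mathbf H_{z,\omega})^{-1}u=\mathbf B^{-1}u-\frac{\int_I\mathbf B^{-1}u}{G(z,\omega)}\,\mathbf B^{-1}f_1.\tag{2}$$

At $(0,1)$ we have $\mathbf Bf_1=f_1$ and $\int\mathbf Bu=\int u$. Hence $G(0,1)=0$, and the differential of $G$ at this point is $\int(d\mathbf H)f_1$. That is,

$$G(z,1+a)=-\ell z+\sum_m\nu_ma_m+O\big((|z|+\|a\|_2)^2\big).$$

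The implicit function theorem gives $\epsilon_0\in(0,1/4)$, $d_1>0$ and a holomorphic function $z(\omega)$ on $\|\omega-1\|_2\le d_1$ such that $|z(\omega)|\le\epsilon_0/4$ and

$$|G(z,\omega)|\asymp|z-z(\omega)|\ \text{ for }|z|\le\epsilon_0,\qquad z(1+a)=\frac1\ell\sum_m\nu_ma_m+O(\|a\|_2^2).\tag{3}$$

The function $f_\omega=\mathbf B^{-1}f_1$, taken at $z=z(\omega)$, has integral $1$, and is therefore fixed by $\mathbf H_{z(\omega),\omega}$. It satisfies $\|f_\omega-f_1\|_{C^1}\le K\|\omega-1\|_2$.

The main result of this section is the following.

**Proposition 2.1.** *For all $\omega\in\mathbb G$:*

(a) *The conclusion of* (H3) *holds for $\mathbf H_{z,\omega}$, with constants independent of $\omega$.*

(b) *For $t\in\mathbb R$, the operator $\mathrm{Id}-\mathbf H_{it,\omega}$ is invertible unless $t=0$ and $\omega=1$.*

(c) *After decreasing $d_1$, we have $K^{-1}d(\omega)^2\le-\Re z(\omega)\le Kd(\omega)^2$ whenever $d(\omega)\le d_1$.*

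We need an identity. Put $w_m(x)=(m+x)^{-2}f_1(h_mx)/f_1(x)$. Then $w_m>0$, $\sum_mw_m=1$ and $\int w_m\,d\nu=\nu_m$.

**Lemma 2.2.** *Let $\omega\in\mathbb G$ and $\xi=\Re z\ge-1/4$, and suppose that $\mathbf H_{z,\omega}(f_1v)=f_1v$. Put $Y_m(x)=\omega_m(m+x)^{-z}v(h_mx)$. Then*

$$\mathcal V:=\sum_m\int w_m|Y_m-v|^2\,d\nu=\int(y^{2\xi}-1)|v(y)|^2\,d\nu(y).$$

**Proof.** The hypothesis says that $\sum w_mY_m=v$. Therefore $\sum w_m|Y_m-v|^2=\sum w_m|Y_m|^2-|v|^2$. The substitution $y=h_mx$ gives $\int w_m|Y_m|^2d\nu=\int_{h_m(I)}y^{2\xi}|v|^2d\nu$. Sum over $m$. $\square$

**Proof of Proposition 2.1.** (a) Apply (H3) to a single cost $c_0$ whose values lie in $[1,2]$ and are linearly independent over $\mathbb Q$. By Kronecker's theorem, $\{e^{i\tau c_0}:\tau\in\mathbb R\}$ is dense in $\mathbb G$. For fixed $z$, the map $\omega\mapsto\mathbf H_{z,\omega}$ is norm continuous by (1). A norm limit of operators with uniformly bounded inverses is invertible, with the same bound.

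(b) If the operator is not invertible, (H2) provides a nonzero fixed point $f_1v$. Lemma 2.2 gives $\mathcal V=0$, so

$$\omega_m(m+x)^{-it}v(h_mx)=v(x)\qquad\text{for all }m\text{ and }x.$$

Letting $m\to\infty$ shows that $|v|\equiv|v(0)|\ne0$. Next, $v(x)/v(0)=(1+x/m)^{-it}v(h_mx)/v(h_m0)$ tends to $1$ as $m\to\infty$. Thus $v$ is constant, which forces $t=0$ and $\omega=1$.

(c) Apply Lemma 2.2 with $z=z(\omega)$ and $v=f_\omega/f_1$, and write $d=d(\omega)$. We have $|z|+\|v-1\|_{C^1}\le Kd$, so we may assume $1/2\le|v|\le2$. Since $\mathcal V\ge0$, we get $\xi\le0$. The inequalities

$$2|\xi\log y|\le y^{2\xi}-1\le2|\xi\log y|\,y^{-1/2}$$

then give $\mathcal V\asymp|\xi|$. It remains to show that $\mathcal V\asymp d^2$.

We have $|Y_m-v-(\omega_m-1)|\le K(|z|+\sup|v-1|)\,m^{1/4}(1+\log m)$. By the triangle inequality,

$$|\mathcal V^{1/2}-d|\le K\big(|z|+\sup|v-1|\big).\tag{4}$$

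This proves that $\mathcal V\le Kd^2$.

Suppose that the lower bound fails, so that $d\to0$ and $\mathcal V/d^2\to0$ along a sequence of $\omega\ne1$. By the Arzelà–Ascoli theorem and a diagonal argument, we may assume that $z/d\to\hat z$, that $(\omega_m-1)/d\to\alpha_m$ for each $m$, and that $(v-1)/d\to g$ uniformly. For each $m$, the function $(Y_m-v)/d$ then converges uniformly, and its limit must vanish:

$$\alpha_m-\hat z\log(m+x)+g(h_mx)-g(x)=0.$$

Subtract the same equation at $x=0$ and let $m\to\infty$. This shows that $g$ is constant, and then that $\hat z=0$. Since $\int v\,d\nu=1$, we have $\int g\,d\nu=0$, so $g=0$. Now (4) gives $\mathcal V^{1/2}/d\to1$, a contradiction. $\square$

## 3. Bounds on the moment generating function $\mathbb E_N(e^{i\tau C})$

For $\omega\in\mathbb G$, put $\omega(p,q)=\prod_j\omega_{m_j}$.

**Proposition 3.1.** *There are absolute constants $d_0,\gamma,\kappa,K>0$, and a holomorphic function $A$ near $1\in L^2$ with $A(1)=1$, so that uniformly in $\omega\in\mathbb G$ and $N$*

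$$\mathbb E_N(\omega)=\begin{cases}A(\omega)N^{z(\omega)}+O(N^{-\gamma})&\text{if }d(\omega)\le d_0,\\ O(N^{-\gamma})&\text{if }d(\omega)>d_0.\end{cases}$$

*Moreover,*

$$K^{-1}e^{-Knd(\omega)^2}-KN^{-\gamma}\le|\mathbb E_N(\omega)|\le Ke^{-\kappa nd(\omega)^2}.\tag{5}$$

**Proof.** Let $b_q=\sum_p\omega(p,q)$, summed over $1\le p\le q$ coprime to $q$, so that $|b_q|\le q$. Put $S(z)=\sum_qb_qq^{-2-z}$ and $u=(\mathrm{Id}-\mathbf H_{z,\omega})^{-1}1$. If $p/q=h(0)$ with $h=h_{m_1}\circ\dots\circ h_{m_P}$, then $|h'(0)|=q^{-2}$. Summing over all words with last digit at least $2$, and adding the pair $(1,1)$, we find for $\Re z>0$

$$S(z)=\omega_1+\mathbf H_{z,\omega}u(0)-\omega_1u(1)=\omega_1-1+u(0)-\omega_1u(1).$$

Consider the pairs $(t,\omega)\in[-t_0,t_0]\times\mathbb G$ with $|t|\ge\epsilon_0/2$ or $d(\omega)\ge d_1$. They form a compact set. By Proposition 2.1(b), there is a positive $\gamma_1\le\min(\gamma_0,\epsilon_0/2)$ so that, for these pairs, the resolvent at $\xi+it$ is uniformly bounded for $|\xi|\le\gamma_1$. The other pairs with $|t|\le t_0$ are covered by (2) and (3), and $|t|\ge t_0$ is covered by Proposition 2.1(a).

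Thus $S$ extends meromorphically to $|\Re z|\le\gamma_1$, where

$$|S(z)|\le K(1+|\Im z|)^{1/6}+K|z-z(\omega)|^{-1}.$$

The last term, and the only possible pole $z(\omega)$, occur only when $d(\omega)<d_1$. By (2), the residue is

$$\operatorname{res}(\omega)=-\frac{\int_I\mathbf B^{-1}1}{\partial_zG}\,\big(f_\omega(0)-\omega_1f_\omega(1)\big),\tag{6}$$

evaluated at $z=z(\omega)$. It is holomorphic in $\omega$, and $\operatorname{res}(1)=(2\ell\log2)^{-1}=6/\pi^2$.

Put $A(\omega)=\pi^2\operatorname{res}(\omega)/(3(2+z(\omega)))$. Choose $d_0<d_1$ so that $|z(\omega)|\le\gamma_1/2$ and $|A(\omega)-1|\le1/2$ when $d(\omega)\le d_0$. By Proposition 2.1(c), there is $\gamma\in(0,\gamma_1/2]$ with $\Re z(\omega)\le-4\gamma$ when $d_0\le d(\omega)\le d_1$. Perron's formula reads

$$\Psi(Y):=\sum_{q\le Y}b_q(Y-q)=\frac1{2\pi i}\int_{\Re z=\gamma_1}S(z)\frac{Y^{3+z}}{(2+z)(3+z)}\,dz.$$

Move the line to $\Re z=-\gamma_1$ if $d(\omega)\le d_0$, and to $\Re z=-2\gamma$ otherwise. The new integral is $O(Y^{3-2\gamma})$, and the pole is crossed only in the first case. With $H=N^{1-\gamma}$, the bound $|b_q|\le q$ gives

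$$\sum_{q\le N}b_q=\frac{\Psi(N+H)-\Psi(N)}H+O(NH)=\frac{\operatorname{res}(\omega)}{2+z(\omega)}N^{2+z(\omega)}+O(N^{2-\gamma}),$$

where the main term is absent in the second case. Dividing by $|\Omega_N|=3N^2/\pi^2+O(N\log N)$ proves the first claim. The bounds (5) follow from it, from Proposition 2.1(c), and from $d(\omega)\le2$. $\square$

From now on $c\in L^2$ is fixed, and constants may depend on $c$ and $\mathcal F$. Put

$$\phi_N(\tau)=\mathbb E_N(e^{i\tau C}),\qquad Z_N=\frac{C-\mu n}{\sqrt n},\qquad\Phi_N(u)=\mathbb E_N(e^{iuZ_N}).$$

Since $d(e^{i\tau c})=D(\tau)$, the bounds (5) control $\phi_N(\tau)$ for *all* real $\tau$. The function $D$ is continuous, even and subadditive. It satisfies $D(\tau)\le|\tau|\|c\|_2$, and $D(\tau)/|\tau|\to\|c\|_2$ as $\tau\to0$. For $|\tau|\|c\|_2\le d_0$, (3) gives

$$\zeta(\tau):=z(e^{i\tau c})-i\mu\tau=O(\tau^2\|c\|_2^2),\qquad A(e^{i\tau c})=1+O(|\tau|\|c\|_2).\tag{7}$$

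**Lemma 3.2.** *There is $\delta>0$, with $\delta\asymp\|c\|_2$ up to absolute constants, so that as $\tau\to0$*

$$\zeta(\tau)=-\frac{\delta^2\tau^2}2+\frac{W(\tau)}\ell+O(|\tau|^3),\qquad W(\tau)=\sum_m\nu_m\Big(e^{i\tau X_m}-1-i\tau X_m+\frac{\tau^2X_m^2}2\Big)=o(\tau^2).$$

**Proof.** We absorb the factor $m^{-z}$ into the weights. The operator

$$u\mapsto\sum_m(1+a_m)(1+x/m)^{-z}(m+x)^{-2}u(h_mx)$$

is holomorphic in $(z,a)\in\mathbb C\times L^1$, and it equals $\mathbf H_{z,\omega}$ when $a_m=\omega_mm^{-z}-1$. Define $\mathcal G(z,a)$ from this operator as $G$ was defined from $\mathbf H_{z,\omega}$. With $\ell_1=\sum\nu_m\log m$, we get

$$\mathcal G(z,a)=\sum_m\nu_ma_m-(\ell-\ell_1)z+\mathcal G_2(z,a)+O\big((|z|+\|a\|_1)^3\big),$$

where $\mathcal G_2$ is a bounded quadratic form on $\mathbb C\times L^1$ which is real on real arguments.

The function $\mathcal G$ vanishes at $z=i\mu\tau+\zeta$ and $a_m=e^{i\tau X_m}m^{-\zeta}-1$. We have

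$$\big|a_m-(e^{i\tau X_m}-1)+\zeta\log m\big|\le|\zeta|^2m^{1/4}\log^2m+|\tau\zeta X_m|\log m,$$

and the right-hand side is $O(|\tau|^3)$ in $L^1$, by (7). In particular $a=i\tau X+O(\tau^2)$ in $L^1$, so that $\mathcal G_2(z,a)=-\tau^2\mathcal G_2(\mu,X)+O(|\tau|^3)$. Since $\sum\nu_mX_m=\mu(\ell-\ell_1)$, the equation $\mathcal G=0$ becomes

$$\ell\zeta=\sum_m\nu_m(e^{i\tau X_m}-1-i\tau X_m)-\tau^2\mathcal G_2(\mu,X)+O(|\tau|^3).$$

This is the stated expansion, with the real constant $\delta^2=(\|X\|_2^2+2\mathcal G_2(\mu,X))/\ell$. Dominated convergence gives $W(\tau)=o(\tau^2)$. Hence $\delta^2=\lim_{\tau\to0}(-2\Re\zeta/\tau^2)$, which is $\asymp\|c\|_2^2$ by Proposition 2.1(c). $\square$

Fix an integer $k_0\geq1$ so large that, for $|\tau|\le\tau_0:=1/k_0$,

$$\tfrac12|\tau|\|c\|_2\le D(\tau)\le|\tau|\|c\|_2\le d_0,\qquad|\zeta(\tau)+\delta^2\tau^2/2|\le\delta^2\tau^2/4.$$

Put $W_n(u)=nW(u/\sqrt n)$. Use Taylor's formula to order three when $X_m^2\le n$, and the bound $|e^{iy}-1-iy+y^2/2|\le y^2$ otherwise. This gives $|W_n(u)|\le K(u^2+u^4)\Lambda(n)$. For $|u|\le\tau_0\sqrt n$, we obtain

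$$\Phi_N(u)=\Big(1+O\Big(\frac{|u|}{\sqrt n}\Big)\Big)\exp\Big(-\frac{\delta^2u^2}2+\frac{W_n(u)}\ell+O\Big(\frac{|u|^3}{\sqrt n}\Big)\Big)+O(N^{-\gamma}).\tag{8}$$

The last two terms of the exponent have a sum of modulus at most $\delta^2u^2/4$. Therefore

$$|\Phi_N(u)-e^{-\delta^2u^2/2}|\le K\big(n^{-1/2}+\Lambda(n)\big)e^{-\delta^2u^2/8}+KN^{-\gamma}.\tag{9}$$

**Remark 3.3.** If $c\notin L^2$, Fatou's lemma gives $D(\tau)/|\tau|\to\infty$ as $\tau\to0$. By (5), $\phi_N(u/\sqrt n)\to0$ for every $u\ne0$. So there is no central limit theorem at scale $\sqrt n$, whatever the centering. There is then no local limit theorem for intervals either, since it would imply the central one by Scheffé's lemma.

## 4. Proof of Theorem 1.1

We write $\hat\psi(\tau)=\int\psi(y)e^{-i\tau y}dy$, and

$$F(v)=\Big(\frac{\sin v}v\Big)^2=\int_{-2}^2e^{iuv}\,\frac{2-|u|}4\,du.$$

### 4.1. The upper bound

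**Lemma 4.1.** *For $\psi\in\mathcal F$ and $U\ge1$, there are continuous integrable functions $\psi^-\le\psi\le\psi^+$, whose Fourier transforms are supported in $[-U,U]$, with $\int(\psi^+-\psi^-)\le KU^{-r}$.*

**Proof.** For intervals, take Selberg's majorant and minorant [13], for which the integral is $4\pi/U$.

For $\psi\in C^r$, let $\theta$ be a real even Schwartz function with $\hat\theta$ supported in $[-1,1]$ and equal to $1$ near $0$. Put $\theta_U(y)=U\theta(Uy)$. Taylor's formula and the rapid decay of $\theta$ give

$$|\psi-\psi*\theta_U|(y)\le KU^{-r}(1+y^2)^{-1}.$$

The integrable function $F_0(y)=F(y/2)+F((y-1)/2)$ is at least $K^{-1}(1+y^2)^{-1}$, and its Fourier transform is supported in $[-1,1]$. Take $\psi^\pm=\psi*\theta_U\pm K'U^{-r}F_0$ with $K'$ large. $\square$

It follows that $\sup|\hat\psi^\pm-\hat\psi|\le KU^{-r}$. Taking $U=|\tau|$, we also get $|\hat\psi(\tau)|\le K|\tau|^{-r}$ for $|\tau|\ge1$, and hence for $|\tau|\ge\tau_0$.

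**Lemma 4.2.** *There is $\lambda>0$ so that, for all $\psi\in\mathcal F$, $y\in\mathbb R$ and $N$,*

$$\left|\sqrt n\,\mathbb E_N\psi(C-y)-\frac{\sqrt n}{2\pi}\int_{|\tau|\le\tau_0}\hat\psi(\tau)e^{-i\tau y}\phi_N(\tau)\,d\tau\right|\le KR_r(\lambda n).$$

**Proof.** Put $\lambda_1=\kappa\min(1/2,r/16)$ and $\lambda=\lambda_1/k_0^2$. Define $U\ge1$ by $U^{-r}=R_r(\lambda n)$. If $|\tau|\ge\tau_0$, then $k_0|\tau|\ge1$ and $D(k_0\tau)\le k_0D(\tau)$. The definition of $R_r$ therefore gives

$$|\tau|^{-r}\le(\tau_0U)^{-r}e^{\lambda_1nD(\tau)^2}\qquad(|\tau|\ge\tau_0).\tag{10}$$

For an integer $j\ge1$, let $E_j=\{\tau\in[-U,U]:nD(\tau)^2\le j\}$. If $\sigma$ is the difference of two points of $E_j$, then $nD(\sigma)^2\le4j$. When $|\sigma|\le\tau_0$, this implies $|\sigma|\le K\sqrt{j/n}$. When $|\sigma|>\tau_0$, it implies $|\sigma|\ge\tau_0Ue^{-\kappa j/4}$, by (10).

Cover $[-U,U]$ by $O(e^{\kappa j/4})$ intervals of length less than $\tau_0Ue^{-\kappa j/4}$. Each of them meets $E_j$ in a set of diameter at most $K\sqrt{j/n}$. So $|E_j|\le Ke^{\kappa j/4}\sqrt{j/n}$, and

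$$\sqrt n\int_{-U}^Ue^{-\kappa nD(\tau)^2/2}\,d\tau\le\sqrt n\sum_{j\ge1}e^{-\kappa(j-1)/2}|E_j|\le K.\tag{11}$$

Now $\sqrt n\,\mathbb E_N\psi(C-y)$ lies between the two numbers

$$\sqrt n\,\mathbb E_N\psi^\pm(C-y)=\frac{\sqrt n}{2\pi}\int_{-U}^U\hat\psi^\pm(\tau)e^{-i\tau y}\phi_N(\tau)\,d\tau.$$

By (5) and (11), replacing $\hat\psi^\pm$ by $\hat\psi$ changes these by $O(U^{-r})$. For $\tau_0\le|\tau|\le U$, the bounds (5) and (10) give $|\hat\psi(\tau)\phi_N(\tau)|\le KU^{-r}e^{-\kappa nD(\tau)^2/2}$. By (11), this range also contributes $O(U^{-r})$. $\square$

Take $y=\mathbf Q(x,N)$ and $\tau=u/\sqrt n$. The integral term in Lemma 4.2 becomes

$$\frac1{2\pi}\int_{|u|\le\tau_0\sqrt n}\hat\psi(u/\sqrt n)\,e^{-iu\delta x}\,\Phi_N(u)\,du.\tag{12}$$

By (9), and since $\hat\psi(u/\sqrt n)=\hat\psi(0)+O(|u|/\sqrt n)$, it equals

$$\hat\psi(0)\frac{e^{-x^2/2}}{\delta\sqrt{2\pi}}+O\big(n^{-1/2}+\Lambda(n)\big).$$

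This proves the upper bound.

### 4.2. The lower bound

We bound the three terms separately.

*The term $n^{-1/2}$.* Fix $\psi\in\mathcal F$ supported in $[-1,0]$ with $\int\psi\ne0$, and put $\psi_1=\psi(\cdot-1)\in\mathcal F$. The expectation for $\psi_1$ at $x$ equals the expectation for $\psi$ at $x'=x+1/(\delta\sqrt n)$. Hence

$$\Delta_N(\psi)+\Delta_N(\psi_1)\ge K^{-1}\sup_x|e^{-x^2/2}-e^{-x'^2/2}|\ge K'^{-1}n^{-1/2}.\tag{13}$$

For the other two terms we use a duality inequality. Let $\psi$ be real, measurable and supported in $J_0$, with $|\psi|\le1$. Write $v=\delta x$. Let $\Gamma(v)$ be the term subtracted in the definition of $\Delta_N(\psi)$, so that

$$|\sqrt n\,\mathbb E_N\psi(\sqrt n(Z_N-v))-\Gamma(v)|\le\Delta_N(\psi).$$

Integrate against $g(v)e^{i\tau\sqrt nv}$, where $g$ is integrable and Lipschitz, and substitute $y=\sqrt n(Z_N-v)$. The first term becomes

$$\mathbb E_N\Big[e^{i\tau\sqrt nZ_N}\int\psi(y)e^{-i\tau y}g(Z_N-y/\sqrt n)\,dy\Big].$$

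Therefore

$$\left|\hat\psi(\tau)\,\mathbb E_N\big[g(Z_N)e^{i\tau\sqrt nZ_N}\big]-\int\Gamma(v)g(v)e^{i\tau\sqrt nv}dv\right|\le\Delta_N(\psi)\int|g|+\frac{K\operatorname{Lip}(g)}{\sqrt n}\int|\psi|.\tag{14}$$

*The term $\Lambda(n)$.* Fix $\psi$ with $\int\psi\neq0$. Let $\theta\ge0$ be smooth and supported in $[1,2]$, with $\int\theta=1$. Apply (14) with $\tau=0$ and $g(v)=\int\theta(u)e^{\delta^2u^2/2}e^{iuv}du$. This gives

$$\Big|\int\theta(u)\big(e^{\delta^2u^2/2}\Phi_N(u)-1\big)du\Big|\le K\big(\Delta_N(\psi)+n^{-1/2}\big).$$

For large $N$, (8) shows that the bracket in the integral is $W_n(u)/\ell+O(\Lambda(n)^2+n^{-1/2})$.

Write $\Lambda(n)=\Lambda_1+|\Lambda_2|$, following the two terms in its definition. Since $\cos y-1+y^2/2\asymp\min(y^2,y^4)$, we have, for $u\in[1,2]$,

$$\Re W_n(u)\ge\Lambda_1/K,\qquad\Im W_n(u)=-u^3\Lambda_2/6+O(\Lambda_1).$$

Thus $\Lambda(n)\le K|\int\theta W_n|$. Since $\Lambda(n)\to0$, the term $\Lambda(n)^2$ can be absorbed, and we get

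$$\Lambda(n)\le K\big(\Delta_N(\psi)+n^{-1/2}\big).\tag{15}$$

Increasing $K$ extends this to all $N$.

*The term $R_r(Kn)$.* This rests on the next lemma.

**Lemma 4.3.** *For all $\psi$ as in (14), all $\tau\ge1$ and all $N$,*

$$\Big(|\hat\psi(\tau)|-\frac K{\sqrt n}\int|\psi|\Big)e^{-KnD(\tau)^2}\le K\big(\Delta_N(\psi)+n^{-1/2}\big).$$

*The constant $K$ depends only on $J_0$ and on positive upper and lower bounds for $\|c\|_2$.*

**Proof.** By Proposition 3.1 and (7), there is $K_1\ge1$ such that $|1-\Phi_N(u)|\le K_1|u|+KN^{-\gamma}$ for $|u|\le1/K_1$. Put $b=|\phi_N(\tau)|$, and suppose that $b>0$. Take $g(v)=F(v/\rho)$ with $\rho=4K_1/b$. Then $0\le g\le1$, and the integral formula for $F$ gives

$$\mathbb E_N(1-g(Z_N))\le\sup_{|u|\le2/\rho}|1-\Phi_N(u)|\le b/2+KN^{-\gamma}.$$

So the expectation in (14) has modulus at least $b/2-KN^{-\gamma}$.

Each derivative of $g$ is uniformly bounded, and each derivative of $\Gamma$ is uniformly bounded in $L^1(\mathbb R)$. Integrating by parts, we see that the integral involving $\Gamma$ in (14) is $O(n^{-1/2})$. Moreover $\int|g|\le K/b$ and $\operatorname{Lip}(g)\le Kb$. Multiplying (14) by $b\le1$, we obtain

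$$\Big(|\hat\psi(\tau)|-\frac K{\sqrt n}\int|\psi|\Big)b^2\le K\big(\Delta_N(\psi)+n^{-1/2}\big).$$

This also holds when $b=0$. We conclude with the lower bound in (5). $\square$

For each $\tau\ge1$, there is $\psi\in\mathcal F$ such that

$$|\hat\psi(\tau)|\ge\max\Big(\tfrac12\int|\psi|,\ K^{-1}\tau^{-r}\Big).\tag{16}$$

For intervals, take $\chi_{[0,1/\tau]}$. For $C^r$, fix a nonzero smooth $\theta\ge0$ supported in $[0,1]$, so small that $\psi_1=\tau^{-r}\theta(y)\cos\tau y$ and $\psi_2=\tau^{-r}\theta(y)\sin\tau y$ belong to $\mathcal F$ for all $\tau\ge1$. Since $\hat\psi_1(\tau)+i\hat\psi_2(\tau)=\tau^{-r}\int\theta$, one of the two satisfies (16).

Lemma 4.3 and (16) give

$$R_r(Kn)\le K'\Big(\sup_{\psi\in\mathcal F}\Delta_N(\psi)+n^{-1/2}\Big)$$

for large $N$, and hence for all $N$. Together with (13) and (15), this proves Theorem 1.1. $\square$

## 5. Proofs of the corollaries and of Theorem 1.5

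We first note that, for every $\varepsilon>0$,

$$R_r(n)=O(n^{-\varepsilon})\iff(D_{r/(2\varepsilon)}).\tag{17}$$

Indeed, the right-hand condition gives $\tau^{-r}\le KD(\tau)^{2\varepsilon}$, and $D^{2\varepsilon}e^{-nD^2}\le Kn^{-\varepsilon}$. Conversely, the left-hand condition excludes $D(\tau)=0$ for $\tau\ge1$, and we may take $n=D(\tau)^{-2}$. As $R_r$ is monotone, it makes no difference whether $n$ ranges over all positive reals or over a constant multiple of the numbers $\log N$.

**Proof of Corollary 1.2.** We check that $\Lambda(\log N)=O((\log N)^{-\varepsilon})$ is equivalent to $(M_\varepsilon)$. Put $t(y)=\sum_{|X_m|>y}\nu_m$. Since $\log m$ has exponential tails for the weights $\nu_m$, the first condition in $(M_\varepsilon)$ is equivalent to $t(y)=O(y^{-2-2\varepsilon})$. This bound is necessary, because $\Lambda(y^2)\ge y^2t(y)$.

Conversely, by dyadic summation, it makes the first term of $\Lambda(n)$ of size $O(n^{-\varepsilon})$, and also the second term when $\varepsilon<1/2$. When $\varepsilon=1/2$, the second term is $O(n^{-1/2})$ exactly when the truncated third moment is bounded. The tail bound shows that this moment changes by $O(1)$ between consecutive values of $\sqrt{\log N}$.

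Sufficiency in (a) and (b) now follows from Theorem 1.1 and (17). The necessity of $(M_\varepsilon)$ follows from (15). In (b), the Banach–Steinhaus theorem, applied to the seminorms $n^\varepsilon\Delta_N$, makes the bound uniform on $\mathcal F$. Theorem 1.1 and (17) then give $(D_{r/(2\varepsilon)})$.

In (a), apply Lemma 4.3 to $\chi_{[0,l]}$. For each $l\in[0,1]$ we get $M$ such that

$$|\sin(\tau l/2)|\,\tau^{-1}e^{-KnD(\tau)^2}\le Mn^{-\varepsilon}\qquad\text{for all }\tau\ge1\text{ and all }N.$$

For fixed $M$, this is a closed condition on $l$. By Baire's theorem, a single $M$ works on an interval of some length $l_0>0$. On that interval, $\max_l|\sin(\tau l/2)|\ge\sin(l_0/4)$ for every $\tau\ge1$. So $R_1(Kn)=O(n^{-\varepsilon})$, and (17) applies. $\square$

**Proof of Corollary 1.4.** We may assume that $|\psi|\le1$ and that $\psi$ is supported in $J_0$. The entire function $\hat\psi$ has countably many zeros. So there is $a\in[1,2]$ with $\hat\psi(2\pi q/a)\ne0$ for all integers $q\ge1$.

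For $\alpha\in[1,2]$, let $c_\alpha=(a\alpha,a,2a,2a,\dots)$, and let $D_\alpha$ be the associated function. Lemma 4.3 gives, with constants independent of $\alpha$,

$$|\hat\psi(\tau)|e^{-KnD_\alpha(\tau)^2}\le K'\big(\Delta_N(\psi)+n^{-1/2}\big).$$

Let $O_j$ be the set of $\alpha$ for which the left-hand side exceeds $j(\epsilon_N+n^{-1/2})$ for some $N\ge j$ and some $\tau\ge1$. This set is open. It contains every rational $p/q\in[1,2]$, because $D_{p/q}(2\pi q/a)=0$. By Baire's theorem, $\bigcap_jO_j$ contains an irrational $\alpha$. The cost $c_\alpha$ is then nonlattice and has the required property. $\square$

**Proof of Theorem 1.5.** Expand $\mathbf H_{z,e^{i\tau c}}$ in $z$ to order $k+1$. In the coefficient of $z^j$, expand $e^{i\tau c}$ to order $k+1-j$. Hölder's inequality gives

$$\sum_m\nu_m|c(m)|^{k+2-j}(1+\log m)^j<\infty.$$

By (1), $\mathbf H_{z,e^{i\tau c}}$ is therefore a polynomial in $(z,i\tau)$, with real operators as coefficients, up to $O((|z|+|\tau|)^{k+2})$. The same holds for $\partial_z\mathbf H_{z,e^{i\tau c}}$, with one order less.

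These expansions pass to $\mathbf B^{-1}$, to $G$, and to $\partial_zG=\int\mathbf B^{-1}(\partial_z\mathbf H)\mathbf B^{-1}f_1$. We solve $G=0$, using $\partial_zG(0,1)=-\ell\ne0$, and substitute in (6). This gives real numbers $z_j$ and $A_j$, with $A_0=1$, such that

$$\zeta(\tau)=-\frac{\delta^2\tau^2}2+\sum_{j=3}^{k+1}z_j(i\tau)^j+O(|\tau|^{k+2}),\qquad A(e^{i\tau c})=\sum_{j<k}A_j(i\tau)^j+O(|\tau|^k).$$

Insert these in Proposition 3.1 and expand the exponential. For $|u|\le\tau_0\sqrt n$, we obtain real polynomials $\tilde P_j$, with $\tilde P_0=1$, such that

$$\Phi_N(u)=e^{-\delta^2u^2/2}\sum_{j<k}\frac{\tilde P_j(iu)}{n^{j/2}}+O\big(n^{-k/2}e^{-\delta^2u^2/8}+N^{-\gamma}\big).$$

Define $g_N(x)$ as the integral over $\mathbb R$ of the main term against $e^{-iu\delta x}du/2\pi$. It has the stated form. By (12) and Lemma 4.2,

$$\sup_{\psi\in\mathcal F}\Delta^{(k)}_N(\psi)\le K\big(n^{-k/2}+R_r(\lambda n)\big).$$

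For the converse, repeat the proof of Lemma 4.3 with $\Gamma$ the term subtracted in $\Delta_N^{(k)}(\psi)$, and integrate by parts $k$ times. The right-hand side of that lemma becomes $K(\Delta^{(k)}_N(\psi)+n^{-k/2})$. With (16), we get

$$R_r(Kn)\le K'\Big(\sup_{\psi\in\mathcal F}\Delta_N^{(k)}(\psi)+n^{-k/2}\Big).$$

Now apply (17) with $\varepsilon=k/2$. $\square$

## Appendix. Checking the diophantine condition

We justify Remark 1.3. The zeros of the continuous function $D$ form a group, so it suffices to check $(D_\eta)$ for large $\tau$.

**Lemma A.1.** *Let $a_0\ne0$ and $a_1,\dots,a_j$ be integer combinations of values of $c$. Suppose that for some $M>0$*

$$\max_{1\le i\le j}\operatorname{dist}(qa_i/a_0,\mathbb Z)\ge Mq^{-\eta}\qquad\text{for all integers }q\ge1.$$

*Then $(D_\eta)$ holds. The converse is true if $c$ takes its values in $\{0,a_0,\dots,a_j\}$.*

**Proof.** We have $\operatorname{dist}(\tau a_i,2\pi\mathbb Z)\le KD(\tau)$ for each $i$. Write $\tau a_0=2\pi q+\xi$ with $q\in\mathbb Z$ and $|\xi|\le\min(\pi,KD(\tau))$. Then $2\pi qa_i/a_0=\tau a_i-\xi a_i/a_0$, so $\operatorname{dist}(qa_i/a_0,\mathbb Z)\le K'D(\tau)$. For large $\tau$ we have $1\le|q|\le K\tau$, and $(D_\eta)$ follows. For the converse, evaluate $D$ at $2\pi q/|a_0|$. $\square$

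With $j=1$, the lemma shows that the hypothesis of [14] implies $(D_\eta)$. Its converse, applied to costs with values $0,1,x$, shows that the resulting exponents are sharp. The case $j=\eta=1$ gives Remark 1.3(3). With $j=2$ and $\eta=1$, the hypothesis holds for almost every $(a_1/a_0,a_2/a_0)$, by the Borel–Cantelli lemma and $\sum q^{-2}<\infty$. This gives Remark 1.3(2).

Next, suppose that $c$ is diophantine of exponent $\eta$ in the sense of [1, Section 2], and take $t_k=\theta_k=0$ in that definition. It provides a finite set of digits and $\beta>0$ with the following property. For every sequence $\tau_k\to\infty$ and every $M\geq1$, there are $k$ and a word $h$ in these digits, of some length $p$ and total cost $c(h)$, such that

$$\operatorname{dist}\big(\tau_k[\beta\log\tau_k]\,c(h),2\pi\mathbb Z\big)\ge Mp\,\tau_k^{-\eta}.$$

The left-hand side is at most $Kp\,D(\tau_k)\log\tau_k$. So there is no sequence $\tau_k\to\infty$ with $D(\tau_k)\le\tau_k^{-\eta}/\log\tau_k$. Hence $(D_{\eta'})$ holds for all $\eta'>\eta$, which completes Remark 1.3(1).

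Finally, let $c(m)=m^a$ with $0<a<1/2$, or let $c(m)=\log m$ and put $a=0$. For fixed $j\geq1$, the $j$-th finite difference satisfies $|\nabla^jc(m)|\asymp m^{a-j}$. For large $\tau$, choose $M\asymp\tau^{1/(j-a)}$ so that

$$K^{-1}\le\tau|\nabla^jc(m)|\le1\qquad\text{for }M\le m\le2M.$$

For each such $m$, one of the numbers $|e^{i\tau c(m+l)}-1|$, $0\le l\le j$, is at least $1/K'$. Therefore $D(\tau)^2\ge1/(K''M)$. Since $j$ is arbitrary, $(D_\eta)$ holds for every $\eta>0$. By (17), the term $R_r$ is negligible, and the error has the order of $n^{-1/2}+\Lambda(n)$. Evaluating $\Lambda(n)$ with $\nu_m\asymp m^{-2}$ gives Remark 1.3(4). Theorem 1.5 also shows that $\sum_j\log m_j$ has Edgeworth expansions of every order, even for intervals.

## References

[1] V. Baladi and A. Hachemi. A local limit theorem with speed of convergence for Euclidean algorithms and diophantine costs. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008) 749–770.

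[2] V. Baladi and B. Vallée. Euclidean algorithms are Gaussian. *J. Number Theory* **110** (2005) 331–386.

[3] S. Bettin and S. Drappeau. Limit laws for rational continued fractions and value distribution of quantum modular forms. arXiv:1903.00457.

[4] S. G. Bobkov. Central limit theorem and Diophantine approximations. arXiv:1706.09643.

[5] E. Breuillard. Distributions diophantiennes et théorème limite local sur $\mathbb R^d$. *Probab. Theory Related Fields* **132** (2005).

[6] E. Cesaratto and B. Vallée. Gaussian behavior of quadratic irrationals. arXiv:1708.00051.

[7] D. Dolgopyat and O. Sarig. *Local Limit Theorems for Inhomogeneous Markov Chains.* arXiv:2109.05560.

[8] A. Hachemi. Un théorème de la limite locale pour des algorithmes Euclidiens. *Acta Arith.* **117** (2005) 265–276.

[9] G. Halász. Estimates for the concentration function of combinatorial number theory and probability. *Period. Math. Hungar.* **8** (1977) 197–211.

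[10] P. Hall. *Rates of Convergence in the Central Limit Theorem.* Pitman, 1982.

[11] I. A. Ibragimov. On the accuracy of Gaussian approximation to the distribution functions of sums of independent variables. *Theory Probab. Appl.* **11** (1966).

[12] M. Rudelson and R. Vershynin. The Littlewood–Offord problem and invertibility of random matrices. *Adv. Math.* **218** (2008) 600–633.

[13] J. D. Vaaler. Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* **12** (1985) 183–216.

[14] B. Vallée. The Euclid algorithm is totally Gaussian. *DMTCS Proceedings* **AQ** (AofA'12), 2012. doi:10.46298/dmtcs.3000.
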